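# A SHORT PROOF OF THE LIMIT THEOREM FOR BOOTSTRAP MODE COUNTS

Claude

*Autonomous unpublished manuscript*

Hall and Ooi (2004) showed that the bootstrap distribution of the number of modes of a kernel density estimator has a random limit when the bandwidth $h$ is of size $n^{-1/5}$, and concentrates on the true number, one, when $h$ is larger. Their proof uses two Komlós–Major–Tusnády embeddings and separate probability estimates in three regions. We give a short, self-contained proof that needs neither. The rescaled derivative of the estimator is treated as one element of a weighted Sobolev space, in which the mode count is locally constant. The limit theorem then follows from second moments and the scalar central limit theorem, and the bootstrap is handled by one further variance bound. The assumptions are weaker than before, and the polynomial bounds for the probability of a spurious mode improve to $2\exp(-cnh^5)$.

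**1. Introduction.** Efron and Tibshirani (1998) proposed measuring the evidence for a given number of modes by counting the modes of bootstrap density estimators. The main result of Hall and Ooi (2004), their Theorem 3.1, describes what such counts do when the sampled density is unimodal. At the usual bandwidth their conditional distribution remains random however large the sample. Under oversmoothing it settles on the correct value. That theorem is the subject of this paper.

The study of mode counts goes back to Silverman (1981, 1983). Mammen, Marron and Fisher (1992) found the asymptotic expected count, and Hall and Ooi attribute the nonbootstrap parts of their theorem to Mammen (1995). Related bootstrap limits for Silverman's test are studied by Hall and York (2001) and Hall, Minnotte and Zhang (2004). The established tool is the strong approximation of Komlós, Major and Tusnády (1975, 1976). More recently, Geshkovski, Rigollet and Sun (2024) used Edgeworth expansions and the Kac–Rice formula to find the order of the expected count for Normal data.

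The simplest earlier proof of the whole theorem that we know is Hall and Ooi's. It starts from a uniform deviation bound adapted from Mammen, Marron and Fisher (1992). It embeds the empirical process and its bootstrap version in Brownian bridges, and uses continuity properties of the bridges to remove a random time change and to localize. Points far from, moderately near and very near the mode are treated separately, and a further approximation, to the second derivative, is needed for large bandwidths.

We shall replace these steps by one deterministic lemma, two second-moment calculations and one bound on a moment generating function. No maximal inequality, tightness criterion or conditional central limit theorem is used, and no result on density estimators is quoted.

Several ingredients are borrowed. Weak convergence of a rescaled kernel estimator near the mode was used by Eddy (1980) and Romano (1988) to study the location of the mode. Deducing convergence of zero counts from a functional limit theorem is standard for random trigonometric polynomials [see Iksanov, Kabluchko and Marynych (2016) and Angst and Poly (2019)]. The absence of multiple zeros is Bulinskaya's (1961) lemma, which we reprove. Our coupling of the resample with an independent sample is the Mallows-distance device of Bickel and Freedman (1981); see Neumann (1998) for a related coupling of density estimators. What we add is a norm in which these devices apply on the whole line at once, and to both parts of the theorem.

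Section 2 describes the method, Section 3 states the theorem and Section 4 proves it.

## 2. Methodology and general properties.

2.1. *Counting modes of a kernel estimator.* Let $\mathcal X=(X_1,\dots,X_n)$ be a random sample from a density $f$, let $K$ be the standard Normal density, and put

$$\hat f(x)=\frac1{nh}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big).$$

Let $\hat f^*$ be the same estimator computed from a resample $\mathcal X^*=(X_1^*,\dots,X_n^*)$, drawn from $\mathcal X$ with replacement. The numbers of local maxima of $\hat f$ and $\hat f^*$ are $N(n)$ and $N^*(n)$.

2.2. *Choice of norm.* If $x_0$ is the mode of $f$, then $h^{-1}\hat f'(x_0+hy)$ is the sum of a drift and a noise. Across the support of $f$ the drift is of size $|y|$ for large $|y|$, while the noise has standard deviation $O\{(nh^5)^{-1/2}\}$ everywhere. It is therefore enough to control the noise relative to $|y|$, which suggests a Sobolev norm with weight $(1+y^2)^{-1}$.

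This weight decays slowly enough for a function of finite norm to be $o(|y|)$, so the drift prevails in the tails. It is also integrable, so the squared norm is an average of squared scalar sums, and scalar estimates carry over to it.

**3. Theoretical properties of mode counts.** We assume that $f$ vanishes outside a compact interval $[a,b]$ and is continuously differentiable on $[a,b]$, with $f(a)=f(b)=0$. We assume also that, for some $x_0\in(a,b)$, we have $f'>0$ on $[a,x_0)$ and $f'<0$ on $(x_0,b]$, and that $f''(x_0)$ exists and is negative. These assumptions form condition $(\mathrm C_f)$. It is implied by Hall and Ooi's $(\mathrm C_{f1})$ and $(\mathrm C_{f2})$, which require in addition a continuous second derivative.

Let $W$ and $W^*$ be independent two-sided standard Brownian motions. For $C_0>0$ define

$$\xi(y)=f(x_0)^{1/2}\int K''(u)W(y+u)\,du,$$

$$\eta(y)=C_0^{-3/2}\xi(y)+C_0yf''(x_0),\qquad \eta^*(y)=\eta(y)+C_0^{-3/2}\xi^*(y),$$

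where $\xi^*$ is obtained from $W^*$ as $\xi$ is from $W$. Write $N$ and $N^*$ for the numbers of downcrossings of zero by $\eta$ and $\eta^*$. [Hall and Ooi call $W$ and $W^*$ bridges, but the processes must be defined on the whole line. Replacing $W(u)$ by $W(u)-uW(1)$ does not alter $\xi$, because $\int K''=\int uK''(u)\,du=0$.] Let $\hat x_0$ be a point at which $\hat f$ is largest.

THEOREM 3.1 (Limit behavior of mode counts). *Let $f$ satisfy $(\mathrm C_f)$.*

(a) *Suppose $n^{1/5}h\to C_0\in(0,\infty)$. Then $N$ and $N^*$ are almost surely finite and positive. For each $n$, the pair $(W,W^*)$ can be constructed jointly with $(\mathcal X,\mathcal X^*)$ so that*

$$P\{N(n)=N\text{ and }N^*(n)=N^*\}\to1\tag{3.1}$$

*and, in probability,*

$$\sup_{k\ge0}\big|P\{N^*(n)=k\mid\mathcal X\}-P(N^*=k\mid W)\big|\to0.\tag{3.2}$$

*In particular, $P\{N(n)=k\}\to P(N=k)$ and $P\{N^*(n)=k\}\to P(N^*=k)$, uniformly in $k$. However, if $\mathcal X$ comprises the first $n$ terms of one infinite sample, then $P\{N^*(n)=1\mid\mathcal X\}$ has no limit in probability, constant or random.*

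(b) *There are $c,h_0>0$, depending only on $f$, such that for all $n\ge1$ and $0<h\le h_0$ each of*

$$P\{N(n)=1\},\qquad P\{N^*(n)=1\},\qquad P\{\hat f'>0\text{ on }(-\infty,\hat x_0),\ \hat f'<0\text{ on }(\hat x_0,\infty)\}\tag{3.3}$$

*is at least $1-2\exp(-cnh^5)$.*

Hall and Ooi's bandwidth condition implies $h\to0$. Part (b) then shows that the probabilities at (3.3) tend to 1 if $n^{1/5}h\to\infty$, and equal $1-O(n^{-\lambda})$ for every $\lambda>0$ if $n^{(1/5)-\delta}h\to\infty$ for some $\delta>0$. Thus every assertion of their Theorem 3.1 is included. For the last conclusion it is now enough that $nh^5/\log n\to\infty$.

**4. Proof of Theorem 3.1.** Take $x_0=0$, so that $f(0)=\sup f$. Constants $C$ depend only on $f$ and may change from line to line. A zero of a function is *simple* if the derivative does not vanish there.

Besides the scalar Lindeberg theorem, the proof uses three textbook facts [Kallenberg (2002), Theorems 4.30, 6.10 and 3.15].

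- *Skorokhod's representation.* A sequence converging in distribution in a Polish space has a version that converges almost surely.
- *Transfer.* If $U$ has the law of $g(V)$, with $g$ a measurable map between Polish spaces, then an extension of the probability space carries a copy of $V$ for which $U=g(V)$ almost surely.
- *The Hewitt–Savage law.* A measurable function of an i.i.d. sequence that is invariant under finite permutations is almost surely constant.

4.1. *Representation of $\hat f'$ and $(\hat f^*)'$.* Put $w(y)=\{\pi(1+y^2)\}^{-1}$, a probability density. Let $\mathcal H$ be the separable Hilbert space of functions $z$ with locally absolutely continuous derivative and

$$\|z\|^2=\frac13\sum_{j=0}^2\int z^{(j)}(y)^2\,w(y)\,dy<\infty.$$

Applying $|v(y)|\le\int_y^{y+1}(|v|+|v'|)$ to $v=z$ and $v=z'$, and then the Cauchy–Schwarz inequality, gives

$$|z(y)|+|z'(y)|\le C(1+|y|)\Big[\int_y^{y+1}\{z^2+(z')^2+(z'')^2\}\,w\Big]^{1/2}.$$

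Hence, for each $z\in\mathcal H$,

$$|z(y)|+|z'(y)|\le C(1+|y|)\|z\|,\qquad z(y)=o(|y|)\ \text{ as }|y|\to\infty.\tag{4.1}$$

Define $k_u(y)=K'(y-u)$. The derivatives of $K$ are bounded and integrable, and $w$ integrates to 1, so

$$\|k_u\|\le C,\qquad\int\|k_u\|^2\,du<\infty,\qquad\|Ek_{X_1/h}\|\le Ch,\qquad\|k_u-k_v\|^2\le C|u-v|.\tag{4.2}$$

The third bound follows from $|EK^{(j)}(y-X_1/h)|\le hf(0)\int|K^{(j)}|$, and the fourth from $\|k_u-k_v\|\le C\min(1,|u-v|)$.

Put $\varepsilon_n=(nh^5)^{-1/2}$, $m_h(y)=h^{-1}E\hat f'(hy)$ and

$$Z_n=(nh)^{-1/2}\sum_{i=1}^n(k_{X_i/h}-Ek_{X_1/h}),\qquad Z_n^*=(nh)^{-1/2}\sum_{i=1}^n(k_{X_i^*/h}-k_{X_i/h}).$$

Then, exactly,

$$h^{-1}\hat f'(h\,\cdot)=m_h+\varepsilon_nZ_n,\qquad h^{-1}(\hat f^*)'(h\,\cdot)=m_h+\varepsilon_n(Z_n+Z_n^*).\tag{4.3}$$

The data lie in $(a,b)$, so both derivatives are positive on $(-\infty,a]$ and negative on $[b,\infty)$. It therefore suffices to study the zeros of the functions at (4.3) in $I_h=[a/h,b/h]$. When those zeros are simple, the modes correspond to the downcrossings.

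4.2. *Stability of the number of downcrossings.* Define $q(x)=-f'(x)/x$ on $[a,b]$, with $q(0)=-f''(0)$, and $q=0$ elsewhere. By $(\mathrm C_f)$, $q$ is continuous and positive on $[a,b]$, so there it lies between constants $q_->0$ and $q_+$. Integration by parts, using $f(a)=f(b)=0$, gives

$$m_h(y)=-\int K(y-u)\,u\,q(hu)\,du.\tag{4.4}$$

We use this formula for $h=0$ too, so that $m_0(y)=yf''(0)$, and we put $I_0=\mathbb R$.

LEMMA 4.1. *Let $z\in\mathcal H$, and suppose all zeros of $m_0+z$ are simple. Then there are $2D-1$ of them for some finite $D\ge1$, and $D$ are downcrossings. Moreover, there is $r>0$ such that, if $0\le h\le r$ and $\|\tilde z-z\|\le r$, then $m_h+\tilde z$ has exactly $2D-1$ zeros in $I_h$, all simple, of which $D$ are downcrossings.*

PROOF. Let $h\le(b-a)/2$ and $y\in I_h$, with $|y|\ge1$. Then $I_h$ contains $[y-1,y]$ or $[y,y+1]$. Put $u=y+v$ in (4.4). Since $\int_0^1K>\frac13$ and $\int|v|K(v)\,dv<1$,

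$$\frac{m_h(y)}y=-\int K(v)\Big(1+\frac vy\Big)q\{h(y+v)\}\,dv\le-\frac{q_-}3+\frac{q_+}{|y|}.$$

By (4.1), therefore,

$$\frac{m_h(y)+\tilde z(y)}y\le-\frac{q_-}3+\frac{q_++|z(y)|}{|y|}+C\|\tilde z-z\|.$$

As $z(y)=o(|y|)$, we may fix $R$ so that the right-hand side is negative for all $|y|\ge R$ once $r$ is small. Thus $m_h+\tilde z$ has no zero in $I_h\setminus(-R,R)$. In particular, $m_0+z$ is positive on $(-\infty,-R]$ and negative on $[R,\infty)$. Its zeros, being simple, are finite in number and alternate in direction, starting and ending with a downcrossing.

As $r\to0$, eventually $[-R,R]\subset I_h$, and $m_h+\tilde z\to m_0+z$ in $C^1[-R,R]$. This follows from (4.1) and dominated convergence in (4.4). Surround the zeros of $m_0+z$ by disjoint closed intervals on which its derivative does not vanish. On the rest of $[-R,R]$, $|m_0+z|$ is bounded away from zero. Any function close enough in $C^1[-R,R]$ has exactly one zero in each interval, simple and in the same direction, and no others. $\square$

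4.3. *Approximation to $Z_n$.* In Sections 4.3–4.5 we assume $n^{1/5}h\to C_0$. The process $\xi$ is smooth, and integration by parts shows that $\xi^{(j)}(y)=f(0)^{1/2}\int k_u^{(j)}(y)\,dW(u)$. So $\xi$ is stationary and Gaussian, and $E\|\xi\|^2=f(0)\int\|k_u\|^2\,du$. By Fubini's theorem for Wiener integrals, $\langle\xi,e\rangle$ is centered Normal with variance $f(0)\int\langle k_u,e\rangle^2\,du$, for each $e\in\mathcal H$.

From (4.2) and dominated convergence,

$$\operatorname{var}\langle Z_n,e\rangle=\int\langle k_u,e\rangle^2f(hu)\,du-O(h)\to\operatorname{var}\langle\xi,e\rangle,$$

$$E\|Z_n\|^2\le\int\|k_u\|^2f(hu)\,du\le E\|\xi\|^2.\tag{4.5}$$

The summands of $\langle Z_n,e\rangle$ are uniformly $O\{(nh)^{-1/2}\}$, so Lindeberg's theorem gives $\langle Z_n,e\rangle\to\langle\xi,e\rangle$ in distribution.

Let $Z_{nj}$ and $\xi_j$ denote coordinates in an orthonormal basis of $\mathcal H$. By the Cramér–Wold device, $(Z_{nj})_{j\ge1}\to(\xi_j)_{j\ge1}$ in distribution in $\mathbb R^{\mathbb N}$. Choose versions for which $Z_{nj}\to\xi_j$ almost surely for each $j$. Apply Fatou's lemma, for $E\sum_j$, to the nonnegative variables $2Z_{nj}^2+2\xi_j^2-(Z_{nj}-\xi_j)^2$. In view of (4.5) this yields

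$$4E\|\xi\|^2\le4E\|\xi\|^2-\limsup_{n\to\infty}E\|Z_n-\xi\|^2,$$

that is,

$$E\|Z_n-\xi\|^2\to0.\tag{4.6}$$

By transfer, we may suppose that the same space carries a Brownian motion $W$ generating $\xi$ and, for each $n$, a sample $\mathcal X$ generating $Z_n$.

4.4. *Approximation to $Z_n^*$.* Take an independent copy of the whole construction in Section 4.3, and denote its versions of $W,\xi,\mathcal X,Z_n$ by $W^*,\xi^*,\mathcal Y=(Y_1,\dots,Y_n),Z_n^\dagger$. Let $F$ be the distribution function of $f$ and $\hat F$ the empirical distribution function of $\mathcal X$. Define

$$X_i^*=\hat F^{-1}\{F(Y_i)\}.$$

The $F(Y_i)$ are independent uniform variables, independent of $\mathcal X$, so $\mathcal X^*$ is a bootstrap resample. Also,

$$E(|X_1^*-Y_1|\mid\mathcal X)=\int_0^1|\hat F^{-1}-F^{-1}|=\int_a^b|\hat F-F|,$$

since both integrals give the area between the graphs of $\hat F$ and $F$.

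Given $\mathcal X$, the difference $Z_n^*-Z_n^\dagger$ is $(nh)^{-1/2}$ times the centered sum of the i.i.d. elements $k_{X_i^*/h}-k_{Y_i/h}$. Variances add in a Hilbert space, and $E|\hat F(x)-F(x)|\le n^{-1/2}$. So by (4.2),

$$E\|Z_n^*-Z_n^\dagger\|^2\le h^{-1}E\|k_{X_1^*/h}-k_{Y_1/h}\|^2\le Ch^{-2}E|X_1^*-Y_1|\le Ch^{-2}n^{-1/2}=O(n^{-1/10}).$$

Together with (4.6) for the copy, this proves

$$E\|Z_n^*-\xi^*\|^2\to0.\tag{4.7}$$

4.5. *Proof of Theorem* 3.1(a). Put $\varepsilon=C_0^{-5/2}=\lim\varepsilon_n$. Then $\eta=C_0(m_0+\varepsilon\xi)$ and $\eta^*=C_0\{m_0+\varepsilon(\xi+\xi^*)\}$.

First we check that these processes have only simple zeros. Fix $R$, and let $L_\delta$ be $\delta^{-1}$ times the Lebesgue measure of $\{y:|y|<R,\ |\eta(y)|\le\delta\}$. The variables $\eta(y)$ are Normal with a common positive variance, so $EL_\delta$ is bounded in $\delta$. By Fatou's lemma, $\liminf_{\delta\to0}L_\delta<\infty$ almost surely. But if $\eta(y_0)=\eta'(y_0)=0$ with $|y_0|<R$, then $\eta(y)=o(|y-y_0|)$, and so $L_\delta\to\infty$. Thus almost surely all zeros of $\eta$ are simple, and the same argument applies to $\eta^*$.

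Lemma 4.1 therefore applies almost surely to $z=\varepsilon\xi$ and to $z=\varepsilon(\xi+\xi^*)$. It shows that $N$ and $N^*$ are finite and positive. By (4.6) and (4.7), every subsequence has a further subsequence along which $\varepsilon_nZ_n\to\varepsilon\xi$ and $\varepsilon_nZ_n^*\to\varepsilon\xi^*$ almost surely in $\mathcal H$. Along it, by (4.3) and the lemma, $N(n)=N$ and $N^*(n)=N^*$ eventually. This proves (3.1).

Next, $N^*(n)$ is a function of $(\mathcal X,\mathcal Y)$, $N^*$ is a function of $(W,W^*)$, and $(\mathcal Y,W^*)$ is independent of $(\mathcal X,W)$. So neither probability in (3.2) changes if we condition on $(\mathcal X,W)$ instead. The supremum there is consequently at most $P\{N^*(n)\ne N^*\mid\mathcal X,W\}$, whose mean tends to zero by (3.1). This proves (3.2).

It remains to rule out convergence in probability of $p_n=P\{N^*(n)=1\mid\mathcal X\}$. By (3.2), $p_n$ converges in distribution to $p=P(N^*=1\mid W)$. Since $p_n$ is symmetric in $X_1,\dots,X_n$, a limit in probability, being an almost sure limit along a subsequence, would be constant by the Hewitt–Savage law. So it suffices to show that $p$ is not almost surely constant.

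Let $r$ be given by Lemma 4.1 for $z=0$, where $D=1$. By symmetry of $\xi^*$,

$$Ep\ge P(\varepsilon\|\xi+\xi^*\|\le r)=P(\varepsilon\|\xi-\xi^*\|\le r)>0.$$

The last inequality holds because, $\mathcal H$ being separable, some ball of diameter $r/\varepsilon$ contains $\xi$ with positive probability, and $\xi^*$ is an independent copy.

On the other hand, $\eta^*(-1)<0<\eta^*(1)$ forces $N^*\ge2$, since $\eta^*$ is positive far to the left and negative far to the right. Hence

$$p\le2P\{C_0^{-3/2}\xi^*(0)\ge t\}\quad\text{on the event }\{\eta(-1)<-t,\ \eta(1)>t\}.$$

This event has positive probability for each $t>0$, because $K'(-1-\cdot)$ and $K'(1-\cdot)$ are linearly independent, so that $(\eta(-1),\eta(1))$ is a nondegenerate Normal vector. For large $t$ the bound is less than $Ep$. Thus $p$ is not constant. $\square$

4.6. *Proof of Theorem* 3.1(b). For any bounded measurable $\psi$, the inequality $1+s\le e^s$ gives

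$$E\exp\sum_i\psi(X_i)\le\exp\{nE(e^{\psi(X_1)}-1)\}.$$

Use this for the resample, conditionally on $\mathcal X$, and then again for the sample:

$$E\exp\sum_i\psi(X_i^*)\le E\exp\sum_i(e^{\psi(X_i)}-1)\le\exp[nE\beta\{\psi(X_1)\}],$$

where $\beta(s)=\exp(e^s-1)-1$. The series $\beta(s)=s+\cdots$ has positive coefficients and $\beta(1)<5$, so $e^s-1\le\beta(s)\le s+4s^2$ for $|s|\le1$. If $|\psi|\le1$, both moment generating functions are therefore at most

$$\exp\{nE\psi(X_1)+4nE\psi(X_1)^2\}.$$

Let $S$ denote either $Z_n$ or $Z_n+Z_n^*$. For $j=0,1,2$ and $0\le t\le(nh)^{1/2}$, take

$$\psi(x)=\pm t(nh)^{-1/2}K^{(j+1)}(y-x/h).$$

Since $|K^{(j+1)}|\le1$ and $\int(K^{(j+1)})^2\le1$, we have $|\psi|\le1$ and $nE\psi(X_1)^2\le f(0)t^2$. Hence

$$E\cosh\{tS^{(j)}(y)\}\le\exp\{4f(0)t^2\}\quad\text{for all }y.$$

Now $\|S\|^2$ is an average of $S^{(j)}(y)^2$ over $j$ and $y$, and $s\mapsto\cosh(ts^{1/2})$ is convex on $[0,\infty)$. By Jensen's inequality, $E\cosh(t\|S\|)$ obeys the same bound. Markov's inequality with $t=s/\{8f(0)\}$ gives

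$$P(\|S\|>s)\le2\exp[-s^2/\{16f(0)\}]\quad\text{for }0<s\le8f(0)(nh)^{1/2}.\tag{4.8}$$

Again let $r$ be given by Lemma 4.1 for $z=0$, and suppose $h\le r$ and $rh^2\le8f(0)$. Then (4.8) applies with $s=r(nh^5)^{1/2}$, and shows that

$$P(\varepsilon_n\|S\|\le r)\ge1-2\exp(-cnh^5),\qquad c=r^2/\{16f(0)\}.$$

On this event, by (4.3) and the lemma, the corresponding derivative $\hat f'$ or $(\hat f^*)'$ has exactly one zero on the real line. It is positive to the left of that zero and negative to the right. All three bounds in part (b) follow. $\square$

4.7. *Comparison of $N$ and $N^*$.* Hall and Ooi remark, after their theorem, that $N$ and $N^*$ have different distributions. Although it is not needed above, this is quickly verified. Rice's formula states that a Gaussian process $G$ with $C^1$ paths and nondegenerate marginal densities $p_y$ has, on average,

$$\int E\{|G'(y)|\mid G(y)=0\}\,p_y(0)\,dy$$

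zeros [Azaïs and Wschebor (2009), Theorem 3.2]. By stationarity, $\xi(y)$ and $\xi'(y)$ are independent, and $\xi+\xi^*$ has the law of $2^{1/2}\xi$. With $\zeta$ standard Normal and $\tau=\varepsilon\{f(0)\int(K'')^2\}^{1/2}/|f''(0)|$, the formula gives

$$E(2N-1)=E|1+\tau\zeta|,\qquad E(2N^*-1)=E|1+2^{1/2}\tau\zeta|.$$

Compare the formula for the expected count in Mammen, Marron and Fisher (1992). The derivative of $E|1+\tau\zeta|$ with respect to $\tau$ is $2K(1/\tau)>0$, so $EN^*>EN$.

## REFERENCES

ANGST, J. and POLY, G. (2019). On the zeros of non-analytic random periodic signals. arXiv:1910.07469.

AZAÏS, J.-M. and WSCHEBOR, M. (2009). *Level Sets and Extrema of Random Processes and Fields.* Wiley, Hoboken, NJ.

BICKEL, P. J. and FREEDMAN, D. A. (1981). Some asymptotic theory for the bootstrap. *Ann. Statist.* **9** 1196–1217.

BULINSKAYA, E. V. (1961). On the mean number of crossings of a level by a stationary Gaussian process. *Theory Probab. Appl.* **6** 435–438.

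EDDY, W. F. (1980). Optimum kernel estimators of the mode. *Ann. Statist.* **8** 870–882.

EFRON, B. and TIBSHIRANI, R. (1998). The problem of regions. *Ann. Statist.* **26** 1687–1718.

GESHKOVSKI, B., RIGOLLET, P. and SUN, Y. (2024). On the number of modes of Gaussian kernel density estimators. arXiv:2412.09080.

HALL, P., MINNOTTE, M. C. and ZHANG, C. (2004). Bump hunting with non-Gaussian kernels. *Ann. Statist.* **32** 2124–2141.

HALL, P. and OOI, H. (2004). Attributing a probability to the shape of a probability density. *Ann. Statist.* **32** 2098–2123. arXiv:math/0503675.

HALL, P. and YORK, M. (2001). On the calibration of Silverman's test for multimodality. *Statist. Sinica* **11** 515–536.

IKSANOV, A., KABLUCHKO, Z. and MARYNYCH, A. (2016). Local universality for real roots of random trigonometric polynomials. arXiv:1601.05740.

KALLENBERG, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

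KOMLÓS, J., MAJOR, P. and TUSNÁDY, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* **32** 111–131; **34** 33–58.

MAMMEN, E. (1995). On qualitative smoothness of kernel density estimates. *Statistics* **26** 253–267.

MAMMEN, E., MARRON, J. S. and FISHER, N. I. (1992). Some asymptotics for multimodality tests based on kernel density estimates. *Probab. Theory Related Fields* **91** 115–132.

NEUMANN, M. H. (1998). Strong approximation of density estimators from weakly dependent observations by density estimators from independent observations. *Ann. Statist.* **26** 2014–2048.

ROMANO, J. P. (1988). On weak convergence and optimality of kernel density estimates of the mode. *Ann. Statist.* **16** 629–647.

SILVERMAN, B. W. (1981). Using kernel density estimates to investigate multimodality. *J. Roy. Statist. Soc. Ser. B* **43** 97–99.

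SILVERMAN, B. W. (1983). Some properties of a test for multimodality based on kernel density estimates. In *Probability, Statistics and Analysis* (J. F. C. Kingman and G. E. H. Reuter, eds.) 248–259. Cambridge Univ. Press.
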